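\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}

\title{The Computational Price of Proportional Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In non-centroid clustering, $n$ agents in a metric space are split into $k$ clusters, and each agent wants to be close to the other members of her cluster. Proportionality is expressed by the \emph{core} and by its relaxation, \emph{fully justified representation (FJR)}. An FJR clustering always exists, but the best known polynomial-time approximations are $2$ when agents care about their maximum distance and $4$ when they care about their average distance. We show that the right threshold is $2$ in both cases. For the average distance, we give a polynomial-time $(2+\eps)$-approximation and rule out $2-\eps$ under the Exponential Time Hypothesis. For the maximum distance, we show that beating $2$ is $\np$-hard even with four clusters, so Greedy Capture is optimal among efficient algorithms for both FJR and the core. The same threshold governs auditing a given clustering for either axiom. We also obtain the tight threshold $2^p$ for $p$-th powers of distances, and the tight threshold $2$ for FJR in semi-centroid clustering.
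\end{abstract}

\section{Introduction}

How should one divide students into project teams, or hospitals into groups that train a shared model? In tasks of this kind no cluster has a center that serves its members. Instead, each participant cares about who else is in her cluster. If $n$ agents are to form $k$ clusters, then any $n/k$ of them can reasonably ask for a cluster of their own, and a proportional clustering should give them no reason to do so.

\citet{CMS24} formalized this requirement for two loss functions: the \emph{maximum} and the \emph{average} distance from an agent to the members of her cluster. The \emph{core} forbids a coalition of $n/k$ agents in which everyone gains. The weaker axiom of \emph{fully justified representation (FJR)} forbids such a coalition only if every new loss is below every old loss in it. The core may be empty, whereas FJR can always be satisfied, by an exponential-time algorithm. In polynomial time, the Greedy Capture algorithm approximates FJR within a factor of $2$ for the maximum loss and $4$ for the average loss. Caragiannis et al.\ ask for the best factors that an efficient algorithm can achieve, and whether the core can be efficiently audited up to a constant factor.

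\paragraph{Our Contribution}
We answer both questions (see Table~\ref{tab}). Our main algorithm works for the average of the $p$-th powers of the distances, for any fixed integer $p\ge1$. The case $p=1$ is the average loss, and $p=2$ is the loss behind the $k$-means objective. For every $\eps>0$ the algorithm finds a $(2^p+\eps)$-FJR clustering in polynomial time, and it audits both FJR and the core within the same factor. We also improve the efficient guarantees for the semi-centroid model of \citet{CSY26}.

We then prove that the factors for FJR and for auditing cannot be improved. For the maximum loss this holds unless $\p=\np$. In particular, no efficient algorithm beats the $2$-core guarantee of Greedy Capture, even on instances with a non-empty core. For average losses we assume the Exponential Time Hypothesis (ETH). An assumption of this kind appears to be necessary, since we also give a quasi-polynomial-time approximation scheme for FJR.

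\begin{table}[t]
\centering
\begin{tabular}{llccc}
\hline
Loss & Task & Known factor & Our factor & Hard below\\
\hline
average & find FJR, audit FJR & $4$ & $2+\eps$ & $2$ (ETH)\\
average & audit the core & -- & $2+\eps$ & $2$ (ETH)\\
$p$-th powers & find FJR, audit either & -- & $2^p+\eps$ & $2^p$ (ETH)\\
maximum & find FJR or core, audit FJR & $2$ & -- & $2$\\
maximum & audit the core & -- & $2$ & $2$\\
dual metric & find FJR & $4$ & $2$ & $2$\\
dual metric & find core & $3+2\sqrt3$ & $2+\sqrt5$ & $2$\\
\hline
\end{tabular}
\caption{Polynomial-time approximation factors. The known factors are due to \citet{CMS24} and, for the dual metric loss, to \citet{CSY26}.}
\label{tab}
\end{table}

\paragraph{Related Work}
Our starting point is the work of \citet{EFI22} on the price of justified representation in approval voting. They encode a graph as an election in which the axiom forces the unrepresented voters to span no edge. Counting seats then turns the gap theorem of \citet{H99} into a tight inapproximability result. We carry this idea over to clustering: proportionality forces the discontented agents to span no large clique, while in a sparse graph each cluster can make only a few agents content. Our algorithm is more loosely related to their welfare bound, which plays the popularity of the top candidate against the progress of a greedy rule. Here, either some small ball is popular enough to be a cluster, or the cluster we seek is a constant fraction of a set that we can enumerate.

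Proportional clustering and Greedy Capture originate with \citet{CFLM19}, and FJR with \citet{PPS21}. The closest work to ours is that of \citet{CMS24} and \citet{CSY26}, whose greedy reductions we use. \citet{BDKP25} show that under the maximum loss the $\alpha$-core can be empty for every $\alpha<2^{1/5}$, and ask whether the upper bound of $2$ can be improved. We settle this for efficient algorithms, but not the question of existence.

Several of our tools are borrowed. Lemma~\ref{lem:reg} is the weak regularity argument of \citet{FK99}, in the functional form of \citet{TTV09}. Solving dense instances by estimating linear constraints and rounding a linear program goes back to \citet{AKK99}. Proposition~\ref{prop:qptas} uses the sampling technique of \citet{LMM03}.

\section{Preliminaries}

An instance consists of a set $N$ of $n$ agents, a rational pseudometric $d$ on $N$, and a positive integer $k$. We write $q=\lceil n/k\rceil$. A \emph{clustering} $\calC$ is a partition of $N$ into at most $k$ clusters, and $\ell_i(\calC)$ is the loss of agent $i$ for her own cluster. We consider three kinds of loss for an agent $i$ in a set $S$.
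\begin{enumerate}
\item \emph{Maximum loss:} $\ell_i(S)=\max_{j\in S}d(i,j)$.
\item \emph{Average $p$-loss}, for a fixed integer $p\ge1$: $\ell_i(S)=\frac1{|S|}\sum_{j\in S}d(i,j)^p$.
\item \emph{Dual metric loss} \citep{CSY26}: every cluster and every coalition also picks a center $x$ from a given finite set, and $\ell_i(S)=d^c(i,x)+\max_{j\in S}d(i,j)$ for a second pseudometric $d^c$. We leave $x$ implicit in the notation. The maximum loss is the special case $d^c=0$.
\end{enumerate}
We define the \emph{threshold} $\tau$ to be $2^p$ for the average $p$-loss, and $2$ for the other two losses.

\begin{definition}[Core and FJR]
Let $\alpha\ge1$. A clustering $\calC$ is in the \emph{$\alpha$-core} if there is no $S\subseteq N$ with $|S|\ge q$ such that $\alpha\,\ell_i(S)<\ell_i(\calC)$ for all $i\in S$. It provides \emph{$\alpha$-FJR} if there is no such $S$ with $\alpha\,\ell_i(S)<\ell_j(\calC)$ for all $i,j\in S$.
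\end{definition}

Every clustering in the $\alpha$-core provides $\alpha$-FJR.

\begin{definition}[Audit]
A \emph{$\gamma$-audit for the core} receives an instance, a clustering $\calC$, and a rational $\alpha\ge1$. It either returns a coalition showing that $\calC$ is not in the $\alpha$-core, or correctly reports that $\calC$ is in the $\gamma\alpha$-core. A \emph{$\gamma$-audit for FJR} is defined in the same way.
\end{definition}

All of our algorithms rest on one subroutine.

\begin{definition}[Solver]
Given $V\subseteq N$, an integer $q$, and a rational \emph{budget} $b_i>0$ for each $i\in V$, a set $S\subseteq V$ is \emph{$\gamma$-feasible} if $|S|\ge q$ and $\ell_i(S)<\gamma b_i$ for all $i\in S$. A \emph{$\gamma$-solver} is an algorithm that returns a $\gamma$-feasible set whenever a $1$-feasible set exists.
\end{definition}

Feasibility is easy to check. A solver may therefore \emph{guess} any information that has polynomially many possible values: it tries them all and keeps a feasible result.

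\section{Reaching the Threshold}

In this section we construct solvers that match the threshold, and then turn them into clustering and auditing algorithms.

\subsection{Maximum and Dual Metric Loss}

\begin{proposition}\label{prop:max}
For the dual metric loss, and hence for the maximum loss, there is a polynomial-time $2$-solver. This remains true if feasibility is defined with weak inequalities and budgets may be zero.
\end{proposition}

\begin{proof}
Let $S$ be $1$-feasible. Guess its center $x$, and put $s_j=b_j-d^c(j,x)$ for each $j\in V$. Guess an agent $c\in S$ that minimizes $s_c$, and return
\[
T=\{j\in V: s_j\ge s_c,\ d(j,c)<s_c\}
\]
with center $x$. Since $\ell_c(S)<b_c$, we have $S\subseteq T$, so $|T|\ge q$. Every $j\in T$ satisfies
\[
\ell_j(T)<d^c(j,x)+2s_c\le d^c(j,x)+2s_j\le 2b_j .
\]
The argument is the same with weak inequalities.
\end{proof}

\subsection{Average Loss}

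For average losses, a ball around a member of $S$ is no longer good enough. With $p=1$ and unit budgets, the ball may need radius almost $2$ to collect $q$ agents, and its outermost members may then have loss close to $3$. We show that this happens only when the instance is dense enough for a more accurate method.

\begin{theorem}\label{thm:avg}
For every fixed $p$ and $\eps>0$, there is a deterministic polynomial-time $(2^p+\eps)$-solver for the average $p$-loss.
\end{theorem}

The proof needs two standard tools. We include the short proof of the first.

\begin{lemma}\label{lem:reg}
Let $h_1,\dots,h_n\in[0,1]^U$ for a finite set $U$, and let $\eta>0$. For every $x\in\{0,1\}^U$ there is a vector $y$ that is a sum of at most $1/\eta^2$ terms of the form $\pm\eta h_j$ and satisfies $|\langle x-y,h_j\rangle|\le\eta|U|$ for all $j$.
\end{lemma}

\begin{proof}
Start from $y=0$, so that $\|x-y\|_2^2\le|U|$. While $\sigma\langle x-y,h_j\rangle>\eta|U|$ for some $j$ and $\sigma\in\{-1,1\}$, add $\sigma\eta h_j$ to $y$. Each step lowers $\|x-y\|_2^2$ by more than $2\eta^2|U|-\eta^2\|h_j\|_2^2\ge\eta^2|U|$. Hence there are at most $1/\eta^2$ steps.
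\end{proof}

\begin{lemma}[\citealp{R88,SS96}]\label{lem:round}
There is an absolute constant $C$ with the following property. Given a rational matrix $A$ with $r$ rows and entries in $[0,1]$, and a rational vector $z$ with entries in $[0,1]$, one can find in deterministic polynomial time a $0/1$ vector $z'$ such that
\[
\|A(z'-z)\|_\infty\le C\Big(\sqrt{\|z\|_1\ln(2r)}+\ln(2r)\Big).
\]
\end{lemma}

We can now prove Theorem~\ref{thm:avg}.

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Write $D(i,j)=d(i,j)^p$ and $\lambda=2^{p-1}$. By convexity,
\begin{equation}\label{eq:tri}
D(i,j)\le\lambda\big(D(i,v)+D(v,j)\big)\qquad\text{for all }i,j,v.
\end{equation}
Fix a rational $\eps\in(0,1/4]$. We construct a $(2\lambda+9\lambda^2\eps)$-solver, which suffices. For $v\in V$ and $s\ge0$, let
\[
B(v,s)=\{j\in V: D(j,v)\le s\le(1+\eps)^2b_j\}.
\]
We distinguish two cases.

\smallskip\noindent\textbf{Case 1: some set $B(v,s)$ has at least $q$ members.}
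Lowering $s$ to the largest value of $D(j,v)$ among its members does not shrink the set. We can therefore find such a set by trying $s=D(j,v)$ for all pairs $j,v$. By~\eqref{eq:tri}, each member $j$ has loss at most $2\lambda s\le2\lambda(1+\eps)^2b_j<(2\lambda+9\lambda^2\eps)b_j$, so we return this set.

\smallskip\noindent\textbf{Case 2: every set $B(v,s)$ has fewer than $q$ members.}
Let $S$ be $1$-feasible. Guess $m=|S|$ and an agent $c\in S$ with the smallest budget. Rescale $D$ and the budgets so that $b_c=1$. For $j\in V$ put
\[
f(j)=\frac1m\sum_{v\in S}D(j,v).
\]
Every $j\in S$ has $f(j)<b_j$. Averaging~\eqref{eq:tri} over $v\in S$ gives $D(j,c)\le\lambda(f(j)+f(c))\le2\lambda b_j$ for these agents. Thus, without losing any member of $S$, we may delete agents from $V$ so that
\begin{equation}\label{eq:filter}
b_j\ge1\quad\text{and}\quad D(j,c)\le2\lambda b_j\qquad\text{for all }j\in V.
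\end{equation}

\emph{Step 1: a small set that contains most of $S$.}
Call $j$ \emph{near} if $D(j,c)\le1/\eps$. As $f(c)<1$, at most $\eps m$ members of $S$ are not near. Put $b'_j=\min\{b_j,2\lambda/\eps\}$. A near member $j$ of $S$ has $f(j)\le\lambda(1/\eps+1)\le2\lambda/\eps$, and hence $f(j)\le b'_j$. By Markov's inequality, the fraction of agents $v\in S$ with
\begin{equation}\label{eq:pivot}
D(j,v)\le(1+\eps)b'_j
\end{equation}
is at least $\eps/(1+\eps)\ge\eps/2$.

Draw $t=\lceil(2/\eps)\ln(1/\eps)\rceil$ \emph{pivots} from $S$ independently and uniformly. For each near $j\in S$, the probability that no pivot $v$ satisfies~\eqref{eq:pivot} is at most $e^{-\eps t/2}\le\eps$. So for some choice of pivots this happens to at most $\eps m$ near members of $S$. Guess these pivots, and let $U$ consist of all near agents $j\in V$ that satisfy~\eqref{eq:pivot} for some pivot. Then
\[
|S\cap U|\ge(1-2\eps)m .
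\]

To bound $|U|$, take $j\in U$ and a pivot $v$ satisfying~\eqref{eq:pivot}. Let $s$ be the least integer power of $1+\eps$ with $s\ge(1+\eps)b'_j$. Then $s\le(1+\eps)^2b_j$, so $j\in B(v,s)$. Since $1\le b'_j\le2\lambda/\eps$, the number $s$ takes at most $t'=1+\lceil\log_{1+\eps}(2\lambda/\eps)\rceil$ values. By the assumption of Case~2,
\[
|U|\le tt'q\le Km,\qquad\text{where }K=tt'\text{ is a constant.}
\]

\emph{Step 2: the agents who can afford $S\cap U$.}
Let $W=\lambda(2\lambda+1/\eps)$. By~\eqref{eq:tri} and~\eqref{eq:filter}, we have $D(j,v)\le Wb_j$ for all $j\in V$ and $v\in U$. Hence the vectors $h_j$ with entries $h_j(v)=D(j,v)/(Wb_j)$ lie in $[0,1]^U$.

Apply Lemma~\ref{lem:reg} to the indicator vector $x$ of $S\cap U$, with $\eta=\eps/(WK)$. There are at most $(2n+1)^{1/\eta^2}$ possibilities for the resulting vector $y$, so we can guess it. Define
\[
g(j)=\frac1m\sum_{v\in S\cap U}D(j,v),\qquad
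\hat g(j)=\frac1m\sum_{v\in U}y_vD(j,v).
\]
The algorithm can compute $\hat g$, and for every $j\in V$ we have
\[
|g(j)-\hat g(j)|\le\frac{Wb_j}{m}\,\eta|U|\le\eps b_j .
\]
Let $Q=\{j\in V:\hat g(j)\le(1+\eps)b_j\}$. Members of $S$ have $g(j)\le f(j)<b_j$, so $S\subseteq Q$. Conversely, every $j\in Q$ satisfies
\begin{equation}\label{eq:Q}
g(j)\le(1+2\eps)b_j .
\end{equation}

\emph{Step 3: a nearly full cluster.}
We now find a set $T_0\subseteq U\cap Q$ such that
\begin{equation}\label{eq:T0}
(1-3\eps)m\le|T_0|\le m,\qquad
\sum_{v\in T_0}D(j,v)\le(1+3\eps)mb_j\quad\text{for all }j\in Q .
\end{equation}
By Step~1 and~\eqref{eq:Q}, the set $S\cap U$ has these properties. Let $m_0=C_1(W/\eps)^2\ln(2n+2)$ for a sufficiently large absolute constant $C_1$. If $m\le m_0$, then $|U|\le Km_0=O(\log n)$, and we try all subsets of $U\cap Q$.

Otherwise, we compute $z\in[0,1]^{U\cap Q}$ with
\[
(1-2\eps)m\le\sum_vz_v\le m,\qquad
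\sum_vz_vD(j,v)\le(1+2\eps)mb_j\quad\text{for all }j\in Q .
\]
This linear program is feasible, as the indicator vector of $S\cap U$ shows. Apply Lemma~\ref{lem:round} to the matrix whose rows are the all-ones vector and the vectors $h_j$ for $j\in Q$, restricted to $U\cap Q$. Because $m>m_0$, the error in every row is at most $\eps m/W$. The support of $z'$ therefore has at least $(1-3\eps)m$ elements and satisfies the second condition in~\eqref{eq:T0}. If it has more than $m$ elements, we discard some. This gives $T_0$.

\emph{Step 4: filling the remaining places.}
Let $P$ consist of $m$ agents of $Q$ that are closest to $c$. Since $S\subseteq Q$,
\[
\sum_{v\in P}D(c,v)\le mf(c)<m .
\]
Add $m-|T_0|\le3\eps m$ agents of $P\setminus T_0$ to $T_0$, and return the resulting set $T$. It has $m\ge q$ members, all of them in $Q$. For each $j\in T$, we combine~\eqref{eq:T0}, \eqref{eq:tri} and~\eqref{eq:filter} to obtain
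\begin{align*}
\ell_j(T)&\le(1+3\eps)b_j+\frac\lambda m\Big(3\eps m\,D(j,c)+\sum_{v\in P}D(c,v)\Big)\\
&<(1+3\eps+6\lambda^2\eps+\lambda)\,b_j\le(2\lambda+9\lambda^2\eps)\,b_j .
\end{align*}
Hence $T$ is feasible with the claimed factor.

The algorithm guesses $m$, $c$, the $t$ pivots and $y$. For fixed $p$ and $\eps$ there are polynomially many possibilities, and each is processed in polynomial time.
\end{proof}

\subsection{From Solvers to Clusterings and Audits}

\begin{theorem}\label{thm:upper}
Let $\gamma=2$ for the maximum and dual metric losses, and let $\gamma=2^p+\eps$ for the average $p$-loss, where $\eps>0$ is a rational constant. Then a $\gamma$-FJR clustering can be found in polynomial time, and there are polynomial-time $\gamma$-audits for both the core and FJR.
\end{theorem}

\begin{proof}
We start with the audits. For the core, run the $\gamma$-solver on the agents with $\ell_i(\calC)>0$, using the budgets $b_i=\ell_i(\calC)/(\gamma\alpha)$. A $\gamma$-feasible set violates the $\alpha$-core. If none is found, then no $1$-feasible set exists, which means that $\calC$ is in the $\gamma\alpha$-core. For FJR, do the same for each positive value $\theta$ among the current losses, with $V=\{i:\ell_i(\calC)\ge\theta\}$ and all budgets equal to $\theta/(\gamma\alpha)$.

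To construct a clustering, we follow the greedy scheme of \citet{CMS24}. For $V\subseteq N$ with $|V|\ge q$, let
\[
L(V)=\min_{S\subseteq V,\ |S|\ge q}\ \max_{i\in S}\ell_i(S).
\]
We claim that we can find a set of at least $q$ agents of $V$ in which all losses are at most $\gamma L(V)$.

For the dual metric loss, $L(V)$ is one of the numbers $d^c(i,x)+d(i,j)$. We guess it and apply the weak form of Proposition~\ref{prop:max}. For the average $p$-loss, $L(V)=0$ exactly when $q$ agents of $V$ share a location, and then we take those agents. Otherwise $L(V)$ lies between $D_{\min}/n$ and $D_{\max}$, where $D_{\min}$ and $D_{\max}$ are the least and greatest positive values of $d(i,j)^p$. For a small constant $\delta>0$, we run a $(2^p+\delta)$-solver with each uniform budget of the form $(1+\delta)^rD_{\min}/n$ up to $(1+\delta)D_{\max}$, and keep the best set. One of these budgets lies in $(L(V),(1+\delta)L(V)]$, and the claim follows.

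Starting from $V=N$, we repeatedly remove such a set and make it a cluster. When fewer than $q$ agents remain, they form one last cluster. If this last cluster is non-empty, then fewer than $n/q\le k$ clusters precede it. If it is empty, there are at most $n/q$ clusters. In both cases we obtain a clustering $\calC$.

Consider any $S$ with $|S|\ge q$, and the first step at which a member $j$ of $S$ is removed. At that step $S\subseteq V$, so $\ell_j(\calC)\le\gamma L(V)\le\gamma\max_{i\in S}\ell_i(S)$. Thus $\calC$ provides $\gamma$-FJR.
\end{proof}

For the dual metric loss, \citet{CSY26} prove the following. Suppose that, for every $V$, one can efficiently find a cluster of at least $\min\{q,|V|\}$ agents of $V$ whose largest loss is within a factor $\gamma$ of the optimum. Then one can efficiently find a clustering in the $\frac12\big(\gamma+2+\sqrt{\gamma(\gamma+8)}\big)$-core. They use $\gamma=4$, and the proof above supplies $\gamma=2$.

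\begin{corollary}
For the dual metric loss, a clustering in the $(2+\sqrt5)$-core can be found in polynomial time.
\end{corollary}

\section{Going Below the Threshold}

We now show that Theorem~\ref{thm:upper} is tight. Lower bounds for the maximum loss apply to the dual metric loss as well, so we do not treat the latter separately.

\subsection{Hardness of Approximation}

\begin{theorem}\label{thm:lower}
Assume $\p\ne\np$ for the maximum loss, and ETH for the average $p$-loss. Then for every constant $\gamma<\tau$:
\begin{enumerate}
\item no polynomial-time algorithm always returns a $\gamma$-FJR clustering;
\item there is no polynomial-time $\gamma$-audit for FJR or for the core.
\end{enumerate}
\end{theorem}

Fix a rational $\eps\in(0,1)$ with $\gamma<\tau-\eps$. We regard the vertices of a graph as agents, at distance $1$ if they are adjacent and at distance $2$ otherwise. A member $i$ of a set $C$ is \emph{content in $C$} if $\ell_i(C)\le\tau-\eps$. The next observation links FJR to cliques.

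\begin{lemma}\label{lem:hit}
In a $\gamma$-FJR clustering of a graph, every clique of size $q$ contains an agent who is content in her cluster.
\end{lemma}

\begin{proof}
All members of a clique have loss at most $1$ for it. Hence one of them has loss at most $\gamma$ in the clustering.
\end{proof}

We rely on the following gap theorems. The \emph{density} of a set of $\kappa$ vertices is the number of edges it spans divided by $\binom\kappa2$.

\begin{lemma}[\citealp{H99,Z07}]\label{lem:hastad}
It is $\np$-hard to distinguish $\nu$-vertex graphs that have a clique of size at least $\nu^{2/3}$ from those whose cliques all have size at most $\nu^{1/3}$.
\end{lemma}

\begin{lemma}[\citealp{M17}]\label{lem:dks}
There is a constant $a>0$ such that, under ETH, no polynomial-time algorithm that is given a $\nu$-vertex graph and an integer $\kappa$ can distinguish the case where there is a clique of size $\kappa$ from the case where every set of $\kappa$ vertices has density at most $\nu^{-1/(\log\log\nu)^a}$.
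\end{lemma}

We first restate them in a form that covers both losses.

\begin{lemma}\label{lem:gap}
Given a $\nu$-vertex graph $G$ and an integer $\kappa$, let $R=\lceil\log_2\nu\rceil+1$ and $q=\lfloor\kappa/R\rfloor$. Under the assumptions of Theorem~\ref{thm:lower}, no polynomial-time algorithm distinguishes the following cases on inputs with $q\ge2$:
\begin{itemize}
\item \textup{(YES)} $G$ has a clique of size $\kappa$;
\item \textup{(NO)} even after adding isolated vertices to $G$, no set has more than $q/4$ content members.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\nu$ is large. For the maximum loss, the content members of a set are pairwise adjacent. The claim therefore follows from Lemma~\ref{lem:hastad} with $\kappa=\lceil\nu^{2/3}\rceil$, since $\nu^{1/3}\le q/4$.

For the average $p$-loss we use Lemma~\ref{lem:dks}. Its density bound $\delta=\nu^{-1/(\log\log\nu)^a}$ is eventually smaller than every inverse polynomial in $R$. If $\kappa\le R^2$, then a graph with density at most $\delta$ on all $\kappa$-sets has no edges, so the two cases are easy to tell apart. We may thus assume $\kappa>R^2$, and hence $q\ge R$. It remains to show that density at most $\delta$ implies (NO).

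Suppose that a set $C$ has more than $q/4$ content members, and let $\eps'=\eps/2^{p+1}$. If $i\in C$ has $r$ neighbors in $C$, then
\[
\ell_i(C)\ge2^p\Big(1-\frac{r+1}{|C|}\Big).
\]
So each content member has at least $2\eps'|C|-1\ge\eps'|C|$ neighbors in $C$, where we use that $|C|>R/4$ is large.

Let $s=\lceil q/4\rceil$. Fix a set $X$ of $s$ content members, and let $Y$ be a uniformly random $s$-subset of $C$. The expected number of adjacent pairs in $X\times Y$ is at least $\eps's^2$. Hence, for some $Y$, the set $X\cup Y$ spans at least $\eps's^2/2$ edges. It contains at most $2s\le\kappa$ vertices of $G$, and we extend these to a set of $\kappa$ vertices. As $s\ge\kappa/(8R)$, this set has density at least $\eps's^2/\kappa^2\ge\eps'/(64R^2)>\delta$, a contradiction.
\end{proof}

A single run of a clustering algorithm does not separate the two cases. There are many clusters, and they may hit a hidden clique without any of them being dense. However, the content agents then form a much smaller graph that retains most of the clique, and we can repeat the argument.

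\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $(G,\kappa)$, $R$ and $q$ be as in Lemma~\ref{lem:gap}.

\smallskip\noindent\textbf{Part 1.}
Suppose that we can compute $\gamma$-FJR clusterings in polynomial time. Let $V_0$ be the vertex set of $G$. For $t=0,1,\dots$, proceed as follows.
\begin{enumerate}
\item If $|V_t|<q$, answer NO.
\item Let $k_t=\lceil|V_t|/q\rceil$. Add isolated vertices to $G[V_t]$ until there are $k_tq$ agents, and compute a $\gamma$-FJR clustering with $k=k_t$.
\item If some cluster has more than $q/4$ content members, answer YES. Otherwise let $V_{t+1}$ be the set of content agents in $V_t$.
\end{enumerate}
Whenever the procedure continues, we have
\[
|V_{t+1}|\le k_t\cdot\frac q4\le\frac{|V_t|+q}{4}\le\frac{|V_t|}2 .
\]
Thus $|V_{R-1}|\le1<q$ if that set is ever defined, and the procedure stops with $t\le R-1$.

In the NO case it never answers YES. In the YES case, Lemma~\ref{lem:hit} shows that each round removes at most $q-1$ vertices of the clique. For every $t\le R-1$, the set $V_t$ therefore contains at least $\kappa-(R-1)(q-1)\ge q$ vertices, and the procedure never answers NO. This contradicts Lemma~\ref{lem:gap}.

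\smallskip\noindent\textbf{Part 2.}
Add isolated vertices to $G$, together with one remote agent $w$ at distance $M$ from everyone else, so that the number $n$ of agents is a multiple of $\kappa$. Let $k=n/\kappa$, and let $\calC$ put all agents in one cluster.

Put $\Lambda=M$ for the maximum loss and $\Lambda=M^p/n$ for the average $p$-loss. Choose the integer $M$ large enough that $\Lambda\ge\tau$ and that
\[
\alpha=\frac{\Lambda+\tau}{\tau-\eps}\quad\text{satisfies}\quad\alpha\ge2\quad\text{and}\quad\gamma\alpha<\Lambda .
\]
This is possible because $\gamma<\tau-\eps$. Under $\calC$, every agent other than $w$ has a loss in $[\Lambda,\Lambda+\tau]$.

In the YES case, all members of the clique have loss at most $1$ for it. Hence $\calC$ fails $\gamma\alpha$-FJR, and so it is also outside the $\gamma\alpha$-core.

In the NO case, consider any coalition $S$ with $|S|\ge\kappa$. If $w\in S$, then every other member $i$ has $\alpha\,\ell_i(S)\ge2\Lambda\ge\Lambda+\tau$. If $w\notin S$, then some member $i$ is not content in $S$, so $\alpha\,\ell_i(S)>\Lambda+\tau$. Hence $\calC$ is in the $\alpha$-core, and it provides $\alpha$-FJR.

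A $\gamma$-audit for either axiom must return a coalition in the first case and cannot do so in the second. This again contradicts Lemma~\ref{lem:gap}.
\end{proof}

\subsection{The case $k=4$}

For the maximum loss, a stronger gap theorem allows us to fix the number of clusters. By the work of \citet{KMS18}, for every $\delta>0$ it is $\np$-hard to distinguish $\nu$-vertex graphs that have an independent set of size at least $(1-1/\sqrt2-\delta)\nu$ from those whose independent sets all have size at most $\delta\nu$.

\begin{theorem}
For the maximum loss and every $\gamma<2$, it is $\np$-hard to find a clustering that provides $\gamma$-FJR, and hence also one in the $\gamma$-core. This holds even if $k=4$ and the $1$-core is non-empty.
\end{theorem}

\begin{proof}
By taking complements, it is $\np$-hard to distinguish graphs with a clique of size at least $0.28\nu$ from graphs whose cliques all have size at most $0.005\nu$. Take a $\gamma$-FJR clustering with $k=4$, so that $q=\lceil\nu/4\rceil$. In the first case, Lemma~\ref{lem:hit} implies that more than $0.03\nu$ agents are content, so some cluster has more than $0.0075\nu$ content members. These agents form a clique, which cannot happen in the second case.

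To see that the $1$-core is non-empty, take a maximal family of disjoint $q$-cliques as clusters, and put the remaining agents, if any, in one further cluster. For $q\ge2$, a violating coalition must be a clique all of whose members currently have loss $2$. It would then be disjoint from the family, contradicting maximality.
\end{proof}

\subsection{Quasi-Polynomial Time}

One might hope to replace ETH by $\p\ne\np$ in Theorem~\ref{thm:lower}. Our last result shows that $\np$-hardness of approximating FJR for an average loss would give quasi-polynomial-time algorithms for all of $\np$.

\begin{proposition}\label{prop:qptas}
For every fixed $p$ and $\eps>0$, a $(1+\eps)$-FJR clustering for the average $p$-loss can be found in time $n^{O(\log n)}$ times a polynomial in the input length.
\end{proposition}

\begin{proof}
The construction in the proof of Theorem~\ref{thm:upper} uses only uniform budgets. It is therefore enough to give a $(1+5\eps)$-solver for the case where all budgets are $1$. Let $S$ be $1$-feasible, and define $D$, $\lambda$, $m$ and $f$ as in the proof of Theorem~\ref{thm:avg}. If $m$ is at most a sufficiently large constant times $\log n$, we guess $S$.

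Otherwise, guess $m$ and some $c\in S$, and keep only the agents $j$ with $D(j,c)\le2\lambda$. All members of $S$ are kept, and by~\eqref{eq:tri} all remaining values of $D$ are at most $W=4\lambda^2$. By Hoeffding's inequality and a union bound, there is a multiset of $O(\log n)$ members of $S$ over which the average $\hat f(j)$ of $D(j,\cdot)$ satisfies $|\hat f(j)-f(j)|\le\eps$ for every remaining $j$. Guess it, and let $Q=\{j:\hat f(j)\le1+\eps\}\supseteq S$.

The indicator vector of $S$ shows that some $z\in[0,1]^Q$ satisfies $\sum_vz_v=m$ and $\sum_vz_vD(j,v)\le(1+2\eps)m$ for all $j\in Q$. Compute such a $z$, and apply Lemma~\ref{lem:round} to the all-ones row and the rows $D(j,\cdot)/W$. The error in each row is at most $\eps m/W$. Adding or removing at most $\eps m/W$ agents of $Q$ now gives a set of exactly $m$ agents, each of whom has loss at most $1+4\eps$.
\end{proof}

\section{Conclusions and Future Work}

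We have identified the polynomial-time approximation threshold for finding FJR clusterings, and for auditing both FJR and the core. It is $2$ for the maximum, average and dual metric losses, and $2^p$ for $p$-th powers. For the maximum loss, $2$ is also the threshold for finding a clustering in the core.

Our algorithm for average losses reaches the threshold only up to $\eps$, and the exponent of its running time is large. A practical algorithm with the same guarantee would be valuable. For the core under the dual metric loss, the best efficient factor now lies between $2$ and $2+\sqrt5$. Finally, our results do not decide whether the $\alpha$-core under the maximum loss is always non-empty for some $\alpha<2$. They do show that, unless $\p=\np$, no proof of this can come from a polynomial-time algorithm.

\end{document}
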